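\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\overline{\mathcal{P}}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\KhR}{\bar{\mathsf{X}}}
\newcommand{\FQuot}{\mathcal{F}\mathsf{Quot}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Syz}{\mathsf{Syz}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\wt}{\mathsf{wt}}

\title{A Short Proof of KhR-vs-Quot for Torus Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

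\begin{document}

\begin{abstract}
Kivinen--Trinh proved that the Quot schemes of the normalization of the germ $y^n = x^d$ compute the Khovanov--Rozansky homology of its link when $\gcd(n, d)$ is $1$ or $n$, using different methods in the two cases.
We give one proof for all $n$ and $d$.
Apart from the Hogancamp--Mellit recursion for the link homology, it is elementary.
The point is that on each Schubert stratum, the number of generators of a module is the nullity of a staircase matrix whose entries are independent coordinates.
We also give a one-paragraph proof of their identity between Quot and Picard series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $f \in \CC[\![x]\!][y]$ be squarefree, monic of degree $n$, and congruent to $y^n$ modulo $x$.
Put $R = \CC[\![x]\!][y]/(f)$, and write $S = \prod_{0 \leq i < b} \CC[\![\varpi_i]\!]$ for its normalization.
The $R$-submodules $M \subseteq S$ of codimension $\ell$ form a projective variety $\cQ^\ell$.
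Each is free of rank $n$ over $\CC[\![x]\!]$.
For a composition $\nu$ of $n$, let $\cQ_\nu^\ell$ be the variety of such modules equipped with an increasing $y$-stable flag on $M/xM$ whose graded pieces have dimensions $\nu_1, \nu_2, \ldots$

Write $\chi(X) \in \ZZ[\st]$ for the virtual weight polynomial of a variety $X$, and $\sL = \chi(\mathbb{A}^1) = \st^2$.
In \cite{kt}, Kivinen--Trinh study the symmetric function $\FQuot$ of degree $n$ whose Hall pairings with the complete homogeneous functions are
\begin{equation}\label{eq:fquot}
\langle h_\nu, \FQuot(\sq, \st)\rangle = \sum_{\ell \geq 0} \sq^\ell \chi(\cQ_\nu^\ell).
\end{equation}
It exists by Springer theory \cite{bm}, and we take \eqref{eq:fquot} as its definition.
They compare it with the graded dimension $\KhR$ of the unreduced Khovanov--Rozansky (KhR) homology of the link of $f$, by means of the hook specialization
\[
\Psi(\sa, -) = (1 + \sa) \sum_{0 \leq k < n} \sa^k \langle s_{(n - k, 1^k)}, -\rangle.
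\]
For $f = y^n - x^d$, the link is the $(n, d)$ torus link and we write $\KhR_{n, d}$ for its series.
The normalization is recalled in Appendix \ref{sec:gradings}.
Our goal is a short proof of:

\begin{mainthm}[KhR-vs-Quot]\label{thm:khr}
For all $n, d > 0$ and $f = y^n - x^d$, we have
\[
\KhR_{n, d}(\sa, \sq, \st^2) = \Psi(\sa, \FQuot(\sq, \st)).
\]
\end{mainthm}

The cases $\gcd(n, d) = 1$ and $n \mid d$ make up \cite[Thm.~5]{kt}.
The same identity was conjectured there for every germ, but Su has recently given a counterexample with two Puiseux pairs \cite[Cor.~1.3]{su}.

\subsection{}\label{subsec:weights}

We will expand both sides into the same sum.
Let $I$ be the set of cofinite subsets $\Delta \subseteq \ZZ_{\geq 0}$ that contain $\Delta + n$ and $\Delta + d$.
The \emph{gaps}, \emph{generators}, and \emph{syzygies} of $\Delta \in I$ form three disjoint finite sets:
\begin{align*}
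\Gap &= \ZZ_{\geq 0} \setminus \Delta,\\
\Gen &= \{k \in \Delta \mid k - n \notin \Delta,\ k - d \notin \Delta\},\\
\Syz &= \{k \in \Delta \mid k - n \in \Delta,\ k - d \in \Delta,\ k - n - d \notin \Delta\}.
\end{align*}
Let $\hgt(k)$ be the number of generators less than $k$ minus the number of syzygies less than $k$.
Set
\begin{equation}\label{eq:wt}
\wt(\Delta) = \prod_{k \in \Gap} \sq \sL^{\hgt(k)} \prod_{k \in \Gen} (1 + \sa \sL^{\hgt(k)}).
\end{equation}
Then each side of Theorem \ref{thm:khr} equals $\sum_{\Delta \in I} \wt(\Delta)$.

On the Quot side, $\Psi$ weights each module according to its number of generators (Section \ref{sec:generators}).
We stratify by the set $\Delta$ of leading exponents, and expand the relation attached to each syzygy in a basis of $S$ adapted to the module.
The coefficients at gaps are the equations of the stratum.
The coefficients at generators form a presentation matrix for $M/(xM + yM)$.
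The key step, Proposition \ref{prop:coordinates}, is that both kinds of coefficients belong to a single coordinate system.
The product \eqref{eq:wt} then comes from choosing the matrix one column at a time.

On the KhR side, we use the recursion of Hogancamp--Mellit \cite{hm}, stated as Theorem \ref{thm:hm}.
It concerns link homology alone, and it is the only deep result that we use.
In Section \ref{sec:recursion}, we read it as a procedure that builds $\Delta$ one integer at a time.

\subsection{}

For comparison, we recall what goes into the existing proofs.
\begin{enumerate}
\item
For coprime $n, d$, proof (A) in \cite{kt} uses affine pavings of both the ordinary and the nested Quot schemes, their dimension formulas, and the combinatorics in Gorsky's appendix to \cite{ors}, all adapted from \cite{piontkowski, ors}.
It then passes through the Gorsky--Mazin bijection \cite{gm} and two lemmas on Dyck paths to reach Mellit's formula \cite{mellit22}.
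Proof (B) combines \cite{hm} with work of Hikita \cite{hikita} and Wilson \cite{wilson} and the rational shuffle theorem \cite{mellit21}.

\item
For $n \mid d$, the proof in \cite{kt} goes through the nabla operator.
It uses the equivariant homology and purity of affine Springer fibers \cite{cm, gkm}, along with $y$-ified link homology \cite{gh}.

\item
For arbitrary $n, d$, Boixeda Alvarez--Hameister--Ma \cite[Thm.~1.3]{bhm} compute the Frobenius character of the corresponding positive affine Springer fiber, by combining the paving of \cite{gkm} with a study of cyclic Hessenberg varieties.
They recover Wilson's symmetric-function lift of $\KhR_{n, d}$.
\end{enumerate}
The result in (3) is finer than ours, as it sees all Schur coefficients.
So we make no claim of priority for the additional cases of Theorem \ref{thm:khr}.
For other recent work on Quot schemes and lattice counts of plane curve germs, see \cite{hjo, oblomkov}.

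Our argument depends on none of the geometry or combinatorics just listed, but it does borrow ideas.
Deforming generators and solving the syzygy equations degree by degree is Piontkowski's method \cite{piontkowski}.
For coprime $n, d$, the weight \eqref{eq:wt} comes from \cite[App.~A]{ors} and \cite{kt}.
The passage from invariant subsets to binary words is due to Gorsky--Mazin--Vazirani \cite{gmv}, who attach the $\sa$-factors to cogenerators rather than generators.
What we add is the use of the presentation matrix as part of the coordinates.
This replaces the paving of the nested schemes, and it works for any number of branches.

\subsection{}

Kivinen--Trinh also prove an identity for arbitrary $f$ \cite[Thm.~3]{kt}.
Let $K$ be the total ring of fractions of $S$.
Define the reduced ind-scheme $\cP_\nu(c)$ in the same way as $\cQ_\nu^\ell$, but using the finitely-generated $R$-submodules $M \subseteq K$ with $KM = K$ and $\dim SM/M = c$.
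The group $\Gamma \simeq \ZZ^b$ generated by the uniformizers of the branches acts freely on it.

\begin{mainthm}[Quot-vs-Pic]\label{thm:pic}
For all $f$ and $\nu$, we have the following identity of series over the Grothendieck ring of varieties:
\[
\sum_\ell \sq^\ell [\cQ_\nu^\ell] = \frac{1}{(1 - \sq)^b} \sum_c \sq^c [\cP_\nu(c)/\Gamma].
\]
\end{mainthm}

We prove it in Section \ref{sec:picard}, with the same fundamental domain as in \cite{kt} but a shorter verification.
We do not revisit the results on Hilbert schemes that are deduced from Theorem \ref{thm:khr} in \cite[Thm.~6]{kt} and \cite{kivinen}.

\section{Counting Generators}\label{sec:generators}

\subsection{}

In this section, we rewrite $\Psi$ as an integral, then evaluate a model integral of the same type.

Recall that the class of a complex variety in the Grothendieck ring, and hence $\chi$, is additive over locally closed partitions, multiplicative in Zariski-locally trivial fibrations, and preserved by bijective morphisms.
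For a constructible function $\varphi$ on $X$, we write $\int_X \varphi = \sum_v v\, \chi(\varphi^{-1}(v))$.
Let $\mathrm{Gr}(m, r)$ be the Grassmannian of codimension-$m$ subspaces of $\CC^r$.
By the $q$-binomial theorem,
\begin{equation}\label{eq:binomial}
\Pi_r(\sa) := \prod_{0 \leq j < r} (1 + \sa \sL^j) = \sum_m \sa^m \sL^{\binom{m}{2}} \chi(\mathrm{Gr}(m, r)).
\end{equation}

\subsection{}

Let $r(M) = \dim M/(xM + yM)$.
The next statement goes back to \cite[\S 9]{gors}.
We derive it directly from \eqref{eq:fquot}.

\begin{lem}\label{lem:hook}
For any $f$, we have $\Psi(\sa, \FQuot) = \sum_\ell \sq^\ell \int_{\cQ^\ell} \Pi_{r(M)}(\sa)$.
\end{lem}

\begin{proof}
Let $G$ be the coefficient of $\sq^\ell$ in $\FQuot$.
We allow compositions to have zero parts.
Given a composition $\nu$ of $n - m$, consider the locus in $\cQ_{(\nu, m)}^\ell$ where $y$ kills the top graded piece $W$ of the flag.
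Let $N(\nu, m)$ be its virtual weight polynomial multiplied by $\sL^{\binom{m}{2}}$.
We claim that
\[
N(\nu, m) = \langle h_\nu e_m, G\rangle,
\]
where $e_m$ is the elementary symmetric function.

For $m = 0$, this is \eqref{eq:fquot}.
Suppose that $m > 0$.
A point of $\cQ_{(\nu, m - i, i)}^\ell$ at which $y$ kills the top piece amounts to a point of $\cQ_{(\nu, m)}^\ell$ together with a codimension-$i$ subspace of $W/yW$.
So by \eqref{eq:binomial},
\[
\sum_{0 \leq i \leq m} (-1)^i N((\nu, m - i), i) = \int_{\cQ_{(\nu, m)}^\ell} \Pi_{\dim W/yW}(-1).
\]
The integrand is zero, because $y$ is nilpotent on $W \neq 0$.
As $\sum_i (-1)^i h_{m - i} e_i$ is also zero, the claim follows by induction on $m$.

By the Pieri rule, $\Psi(\sa, G) = \sum_m \sa^m \langle h_{n - m} e_m, G\rangle = \sum_m \sa^m N((n - m), m)$.
The locus that defines $N((n - m), m)$ parametrizes a module $M \in \cQ^\ell$ with a codimension-$m$ subspace of $M/(xM + yM)$.
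Now apply \eqref{eq:binomial} again.
\end{proof}

\subsection{}

The \emph{nullity} of a tuple of $s$ vectors is $s$ minus the dimension of their span.
The following is a form of the Garsia--Remmel factorization of $q$-rook polynomials \cite{gr}, in Haglund's interpretation by matrices \cite{haglund}.

\begin{lem}\label{lem:staircase}
Let $W_1 \subseteq \cdots \subseteq W_s$ be finite-dimensional vector spaces, and let $\kappa$ be the nullity function on their product.
Then
\[
\int_{W_1 \times \cdots \times W_s} \Pi_\kappa(\sa) = \prod_{1 \leq i \leq s} (\sL^{\dim W_i} + \sa \sL^{i - 1}).
\]
\end{lem}

\begin{proof}
Over the locus where the first $s - 1$ vectors have nullity $k$, their span is a subbundle of rank $s - 1 - k$ in the trivial bundle with fiber $W_s$.
The integrand is $\Pi_k(\sa)(1 + \sa \sL^k)$ if the last vector lies in this subbundle, and $\Pi_k(\sa)$ otherwise.
So integrating over the last vector multiplies $\Pi_k(\sa)$ by $\sL^{\dim W_s} + \sL^{s - 1 - k} \cdot \sa \sL^k$.
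This factor does not depend on $k$, and we conclude by induction on $s$.
\end{proof}

\section{Coordinates on the Strata}\label{sec:strata}

\subsection{}

In this section, we take $f = y^n - x^d$ and compute the Quot side of Theorem \ref{thm:khr}.

Here $b = \gcd(n, d)$.
Fix a primitive $n$th root of unity $\zeta$, and parametrize the $i$th branch by $x = \varpi_i^{n/b}$ and $y = \zeta^i \varpi_i^{d/b}$.
For $0 \leq i < b$ and $j \geq 0$, let $z_{bj + i} \in S$ be equal to $\varpi_i^j$ on the $i$th branch and zero on the others.
The $z_k$ form a topological basis of $S$ in which
\[
x z_k = z_{k + n} \quad\text{and}\quad y z_k = \lambda_k z_{k + d},
\quad\text{where $\lambda_{bj + i} = \zeta^i$.}
\]
Note that $\lambda_k$ depends only on $k$ modulo $b$, and that $\lambda_0^{n/b}, \ldots, \lambda_{b - 1}^{n/b}$ are distinct.

The \emph{order} of a nonzero element of $S$ is the least $k$ such that $z_k$ occurs in it.
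Any $M \in \cQ^\ell$ contains $x^\ell S$, and the orders of its nonzero elements form a set $\Delta \in I$ with $\ell$ gaps.
Let $\cQ_\Delta \subseteq \cQ^\ell$ be the locus with a given $\Delta$.
It is locally closed, being cut out by a Schubert cell in a Grassmannian of $S/x^\ell S$.

\subsection{}

Fix $\Delta \in I$.
The set $A = \Delta \setminus (\Delta + n)$ contains $\Gen$ and has one element in each class modulo $n$.
An integer $k$ lies in $A + d$ exactly when $k - d \in \Delta$ and $k - n - d \notin \Delta$.
Separating the cases $k - n \notin \Delta$ and $k - n \in \Delta$, we get
\begin{equation}\label{eq:a-plus-d}
A + d = (A \setminus \Gen) \sqcup \Syz.
\end{equation}

Let $U$ be the affine space with a coordinate $c_{\gamma, k}$ for each generator $\gamma$ and each gap $k > \gamma$.
We give $c_{\gamma, k}$ the degree $k - \gamma$.
For $c \in U$ and $k \geq 0$, define $g_k \in S$ recursively:
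\[
g_k = \begin{cases}
z_k & k \in \Gap,\\
z_k + \sum_{k' \in \Gap,\ k' > k} c_{k, k'} z_{k'} & k \in \Gen,\\
\lambda_k^{-1} y g_{k - d} & k \in A \setminus \Gen,\\
x g_{k - n} & k \in \Delta + n.
\end{cases}
\]
Then $g_k$ has leading term $z_k$, and its coefficient at $z_{k + j}$ is a homogeneous polynomial of degree $j$ on $U$.
So the $g_k$ form another topological basis of $S$.
For each $\sigma \in \Syz$, we can write
\begin{equation}\label{eq:syzygy}
\lambda_\sigma^{-1} y g_{\sigma - d} = g_\sigma + \sum_{k > \sigma} p_{\sigma, k}\, g_k,
\end{equation}
where $p_{\sigma, k}$ is a homogeneous polynomial of degree $k - \sigma$.
We set $p_{\sigma, k} = 0$ for $k < \sigma$.

Let $M_c = \bigoplus_{\alpha \in A} \CC[\![x]\!] g_\alpha$, which is the closed span of the $g_k$ with $k \in \Delta$.
Let $Z \subseteq U$ be the locus where $p_{\sigma, k} = 0$ for all $\sigma \in \Syz$ and $k \in \Gap$.

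\begin{lem}\label{lem:presentation}
The map $c \mapsto M_c$ is a bijective morphism $Z \to \cQ_\Delta$.
For $c \in Z$, the number $r(M_c)$ is the nullity of the columns of the matrix $(p_{\sigma, \gamma})_{\sigma \in \Syz,\, \gamma \in \Gen}$.
\end{lem}

\begin{proof}
The space $M_c$ is a $\CC[\![x]\!]$-module whose set of orders is $\Delta$.
It is an $R$-module if and only if it contains $y g_\alpha$ for all $\alpha \in A$.
When $\alpha + d \in A \setminus \Gen$, this holds by construction.
When $\alpha + d \in \Syz$, it means that no gap contributes to \eqref{eq:syzygy}.
So by \eqref{eq:a-plus-d}, $M_c \in \cQ_\Delta$ if and only if $c \in Z$.

Conversely, any $M \in \cQ_\Delta$ is complementary to the span $V$ of the $z_k$ with $k \in \Gap$.
So for each generator $\gamma$, it contains a unique element of $z_\gamma + V$.
The order of this element lies in $\Delta$, hence equals $\gamma$.
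Thus there is a unique $c \in U$ such that $M_c \subseteq M$, and the two spaces coincide because they have the same codimension.

Finally, the $g_\alpha$ with $\alpha \in A$ form a basis of $M_c/xM_c$.
By \eqref{eq:a-plus-d} and \eqref{eq:syzygy}, the image of $y$ in this space is spanned by the $g_\alpha$ with $\alpha \in A \setminus \Gen$ and the sums $\sum_{\gamma \in \Gen} p_{\sigma, \gamma} g_\gamma$ with $\sigma \in \Syz$.
\end{proof}

\subsection{}

We come to the key step.

\begin{prop}\label{prop:coordinates}
The polynomials $p_{\sigma, k}$, where $\sigma \in \Syz$ and $k \in \Gap \sqcup \Gen$ and $k > \sigma$, form part of a system of polynomial coordinates on $U$.
\end{prop}

\begin{proof}
A homogeneous polynomial of degree $j > 0$ is a linear form in the variables of degree $j$, plus a polynomial in those of lower degree.
It suffices to show that for each $j$, our polynomials of degree $j$ have linearly independent linear parts.
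Indeed, after we complete these to a basis by adjoining variables of degree $j$, we obtain a change of variables that can be inverted degree by degree.

So fix $j$, and set all variables of other degrees to zero.
The polynomials in question are the $p_{\sigma, \sigma + j}$ with $\sigma$ in
\[
\Sigma = \{\sigma \in \Syz \mid \sigma + j - n \notin \Delta,\ \sigma + j - d \notin \Delta\}.
\]
We must show that they can take any prescribed values $\theta_\sigma \in \CC$.
We now have $g_k = z_k + u_k z_{k + j} + \cdots$ for some scalars $u_k$.
Writing $\mu_k = \lambda_{k + j}/\lambda_k$, we read off from the definitions that
\begin{equation}\label{eq:u}
u_k = \begin{cases}
c_{k, k + j} & k \in \Gen \text{ and } k + j \notin \Delta,\\
\mu_k u_{k - d} & k \in A \setminus \Gen,\\
u_{k - n} & k \in \Delta + n,
\end{cases}
\end{equation}
and that $p_{\sigma, \sigma + j} = \mu_\sigma u_{\sigma - d} - u_{\sigma - n}$.

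We first find a sequence $(u'_k)_{k \in \ZZ}$ of period $n$ such that
\begin{equation}\label{eq:cyclic}
\mu_k u'_{k - d} - u'_k = \begin{cases}
0 & k \in A \setminus \Gen,\\
\theta_k & k \in \Sigma.
\end{cases}
\end{equation}
The edges $k - d \to k$ divide $\ZZ/n\ZZ$ into $b$ cycles of length $n/b$, one for each class modulo $b$.
By \eqref{eq:a-plus-d}, the edges are indexed by $k \in (A \setminus \Gen) \sqcup \Syz$.
So \eqref{eq:cyclic} places one equation on each edge, except for the edges indexed by $\Syz \setminus \Sigma$.
On a given cycle, $\mu_k$ is a nonzero constant $\mu$.
\begin{itemize}
\item
Suppose that $b \nmid j$, so that $\mu^{n/b} \neq 1$.
Then the operator $(u'_k)_k \mapsto (\mu u'_{k - d} - u'_k)_k$ on functions on the cycle is injective, hence surjective.

\item
Suppose that $b \mid j$.
Let $m$ be the largest element of $\ZZ \setminus \Delta$ in the given class modulo $b$.
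By maximality, $m + n$, $m + d$, and $m + d + j$ all lie in $\Delta$.
Hence $m + n + d \in \Syz \setminus \Sigma$.
So one edge of the cycle carries no equation, and we can solve the equations on the other edges one after another.
\end{itemize}
In either case, $u'$ exists.

Now set $c_{\gamma, \gamma + j} = u'_\gamma$ for every generator $\gamma$ with $\gamma + j \notin \Delta$.
Then $u_k = u'_k$ for all $k \in \Delta$ with $k + j \notin \Delta$.
This follows from \eqref{eq:u} and \eqref{eq:cyclic} by induction on $k$, since the condition $k + j \notin \Delta$ is inherited by $k - n$ and $k - d$.
For $\sigma \in \Sigma$, it applies to both $k = \sigma - n$ and $k = \sigma - d$.
Therefore $p_{\sigma, \sigma + j} = \mu_\sigma u'_{\sigma - d} - u'_\sigma = \theta_\sigma$.
\end{proof}

\begin{prop}\label{prop:quot}
For $f = y^n - x^d$, we have $\Psi(\sa, \FQuot) = \sum_{\Delta \in I} \wt(\Delta)$.
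\end{prop}

\begin{proof}
Fix $\Delta$, with generators $\gamma_1 < \cdots < \gamma_s$.
Let $W_i \subseteq \CC^{\Syz}$ be the coordinate subspace indexed by the syzygies less than $\gamma_i$.
These subspaces are nested, and $\hgt(\gamma_i) = i - 1 - \dim W_i$.
By Proposition \ref{prop:coordinates}, there is an isomorphism
\[
Z \simeq \mathbb{A}^e \times W_1 \times \cdots \times W_s
\]
for some $e$, whose component in $W_i$ is the column $(p_{\sigma, \gamma_i})_\sigma$.
Each gap $k$ accounts for one variable per smaller generator and one equation per smaller syzygy, so $\dim Z = \sum_{k \in \Gap} \hgt(k)$.
Lemmas \ref{lem:presentation} and \ref{lem:staircase} now give
\[
\int_{\cQ_\Delta} \Pi_{r(M)}(\sa)
= \sL^e \prod_i (\sL^{\dim W_i} + \sa \sL^{i - 1})
= \sL^{\dim Z} \prod_i (1 + \sa \sL^{\hgt(\gamma_i)}).
\]
Multiplied by $\sq^{|\Gap|}$, this is $\wt(\Delta)$.
Sum over $\Delta$ and apply Lemma \ref{lem:hook}.
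\end{proof}

\begin{ex}
Take $n = d = 2$ and $\Delta = \ZZ_{\geq 0} \setminus \{1\}$.
Then $\Gen = \{0, 3\}$ and $\Syz = \{2, 5\}$.
There is one variable $c$ and no equation.
From $g_0 = z_0 + c z_1$, we get $y g_0 = g_2 - 2c g_3$, so $p_{2, 3} = -2c$.
Thus $M_c$ needs one generator if $c \neq 0$ and two if $c = 0$.
The stratum contributes
\[
\sq(\sL - 1)(1 + \sa) + \sq(1 + \sa)(1 + \sa\sL) = \sq\sL(1 + \sa)^2,
\]
in agreement with $\hgt(1) = 1$ and $\hgt(0) = \hgt(3) = 0$.
\end{ex}

\section{The Link Recursion}\label{sec:recursion}

\subsection{}

In this section, we compute the KhR side.
Write $|v|$ for the number of ones in a binary word $v$.
The following is \cite[Def.~1.1, Thm.~1.2]{hm}, translated into our variables as in Appendix \ref{sec:gradings}.

\begin{thm}[Hogancamp--Mellit]\label{thm:hm}
There are series $\mathbf{p}(v, w) \in \ZZ[\sa, \sL^{\pm 1}][\![\sq]\!]$, indexed by pairs of binary words with equally many ones, such that $\mathbf{p}(\emptyset, \emptyset) = 1$ and
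\begin{align*}
\mathbf{p}(v1, w1) &= (\sL^{-|v|} + \sa)\, \mathbf{p}(v, w),\\
\mathbf{p}(v0, w1) &= \mathbf{p}(v, 1w),\\
\mathbf{p}(v1, w0) &= \mathbf{p}(1v, w),\\
\mathbf{p}(v0, w0) &= \sL^{|v|}\, \mathbf{p}(1v, 1w) + \sq \sL^{|v|}\, \mathbf{p}(0v, 0w),
\end{align*}
and such that $\mathbf{p}(0^n, 0^d) = \KhR_{n, d}(\sa, \sq, \sL)$ for all $n, d > 0$.
\end{thm}

Working in $\mathbb{Q}(\sa, \sL)[\![\sq]\!]$, let $P(v, w) = \mathbf{p}(v, w)/\prod_{0 \leq i < |v|} (\sL^{-i} + \sa)$.
The two middle rules hold for $P$ as they stand.
The first becomes $P(v1, w1) = P(v, w)$, and the last becomes
\begin{equation}\label{eq:branch}
P(v0, w0) = (1 + \sa \sL^{|v|})\, P(1v, 1w) + \sq \sL^{|v|}\, P(0v, 0w).
\end{equation}
The two coefficients here will be the two kinds of factors in \eqref{eq:wt}.

\subsection{}

For $\Delta \in I$ and $k \geq 0$, we record values of the indicator function of $\Delta$ in two words:
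\begin{itemize}
\item $v_k$ lists its values at $k - 1, k - 2, \ldots, k - n$, skipping the elements of $\Delta + d$.
\item $w_k$ lists its values at $k - 1, k - 2, \ldots, k - d$, skipping the elements of $\Delta + n$.
\end{itemize}
Thus $(v_0, w_0) = (0^n, 0^d)$.
When we pass from $k$ to $k + 1$, the positions $k - n$ and $k - d$ leave on the right, and the position $k$ enters on the left.

If $k - n - d \in \Delta$, then all of these positions are skipped.
The words do not change, and $k$ is not a gap, generator, or syzygy.
If $k - n - d \notin \Delta$, then the last letters of $v_k$ and $w_k$ are the values at $k - n$ and $k - d$, respectively.
There are five possibilities:
\[
\begin{array}{lll}
(v_k, w_k) & (v_{k + 1}, w_{k + 1}) & k \text{ belongs to}\\
\hline
(v1, w1) & (v, w) & \Syz\\
(v0, w1) & (v, 1w) & (\Delta + d) \setminus (\Delta + n)\\
(v1, w0) & (1v, w) & (\Delta + n) \setminus (\Delta + d)\\
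(v0, w0) & (1v, 1w) & \Gen\\
(v0, w0) & (0v, 0w) & \Gap
\end{array}
\]
In particular, $|v_k| = |w_k| = \hgt(k)$ for all $k$.

\subsection{Proof of Theorem \ref{thm:khr}}

Let $I_k$ be the finite set of $\Delta \in I$ that contain $\ZZ_{\geq k}$.
Let $\wt_k(\Delta)$ be the product of the factors in \eqref{eq:wt} indexed by integers less than $k$.
Note that $\wt_k$, $v_k$, $w_k$ depend only on $\Delta \cap \ZZ_{< k}$.
We claim that for all $k \geq 0$,
\begin{equation}\label{eq:unfold}
\KhR_{n, d}(\sa, \sq, \sL) = \sum_{\Delta \in I_k} \wt_k(\Delta)\, P(v_k(\Delta), w_k(\Delta)).
\end{equation}
For $k = 0$, this is Theorem \ref{thm:hm}.
The set $I_{k + 1}$ is obtained from $I_k$ by adjoining $\Delta \setminus \{k\}$ for each $\Delta \in I_k$ that has $k$ as a generator.
For such a $\Delta$, rule \eqref{eq:branch} splits its term at stage $k$ into the terms of $\Delta$ and $\Delta \setminus \{k\}$ at stage $k + 1$.
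For any other $\Delta \in I_k$, the words either stay the same or change by one of the first three rows of the table, so its term is unchanged.
The claim follows by induction.

Now fix $N > 0$, and take $k \geq nN + n + d$.
Suppose that $\Delta \in I$ has fewer than $N$ gaps.
Then all of its gaps are less than $nN$, since $\Delta + n \subseteq \Delta$.
Hence $\Delta \in I_k$, both of its words are empty, and $\wt_k(\Delta) = \wt(\Delta)$.
All other terms of \eqref{eq:unfold} are divisible by $\sq^N$.
As $N$ was arbitrary,
\[
\KhR_{n, d}(\sa, \sq, \sL) = \sum_{\Delta \in I} \wt(\Delta).
\]
By Proposition \ref{prop:quot}, this is $\Psi(\sa, \FQuot)$.
\qed

\section{Picard Schemes}\label{sec:picard}

\subsection{Proof of Theorem \ref{thm:pic}}

Here $f$ is arbitrary.
For $\vec{m} \in \ZZ^b$, write $\varpi^{\vec{m}} = (\varpi_i^{m_i})_i \in \Gamma$.
Since $S$ is a product of discrete valuation rings, each module $M$ that occurs in $\cP_\nu(c)$ satisfies $SM = \varpi^{\vec{m}} S$ for a unique $\vec{m}$.
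Let $\cP_\nu(c, \vec{m})$ be the locus with a given $\vec{m}$.
It is an open subset of the projective variety of flagged submodules of $\varpi^{\vec{m}} S$ of codimension $c$: the subset where $M$ lies in none of the $b$ maximal $S$-submodules.
For fixed $c$, the group $\Gamma$ permutes these loci by translating $\vec{m}$.
So each one maps bijectively onto $\cP_\nu(c)/\Gamma$ and has the same class.
Finally, $M \subseteq S$ if and only if $\vec{m} \in \ZZ_{\geq 0}^b$, in which case $\dim S/M = c + \sum_i m_i$.
Therefore
\[
\sum_\ell \sq^\ell [\cQ_\nu^\ell]
= \sum_c \sum_{\vec{m} \in \ZZ_{\geq 0}^b} \sq^{c + \sum_i m_i} [\cP_\nu(c, \vec{m})]
= \frac{1}{(1 - \sq)^b} \sum_c \sq^c [\cP_\nu(c)/\Gamma],
\]
as claimed.
\qed

\appendix
\section{Matching the Gradings}\label{sec:gradings}

\subsection{}

Let $\beta$ be a braid with $s$ strands and writhe $e$.
Let $\overline{\mathsf{hhh}}_\beta(A, Q, T)$ be the graded dimension of the unreduced homology computed from its Rouquier complex, where $A, Q, T$ record the Hochschild, internal, and cohomological degrees.
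The series used in \cite[App.~A]{kt} is
\begin{equation}\label{eq:normalization}
\KhR_\beta(\sa, \sq, \sL) = \sL^{e/2}\, \overline{\mathsf{hhh}}_\beta(\sa\sq, \sq^{1/2}, \sq^{1/2} \sL^{-1/2}).
\end{equation}
It becomes a link invariant after multiplication by a monomial that depends only on $e - s$.
The series $\KhR_{n, d}$ is the case of the standard torus braid on $n$ strands, for which $e - s = (n - 1)d - n$.

\subsection{}

Hogancamp--Mellit present the same link by a block of $n$ strands crossing a block of $d$ strands.
There $e - s = nd - (n + d)$, which is the same number.
Their Rouquier complex is the usual one shifted by $(QT^{-1})^e$, and their variables are $a = AQ^{-2}$, $q = Q^2$, $t = T^2 Q^{-2}$ \cite[\S\S 2.2--2.3]{hm}.
Under the substitution in \eqref{eq:normalization}, the shift becomes $\sL^{e/2}$, and $(a, q, t)$ becomes $(\sa, \sq, \sL^{-1})$.
This gives Theorem \ref{thm:hm} in the form stated.

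\begin{thebibliography}{99}

\bibitem{bhm}
P.~Boixeda Alvarez, T.~Hameister, and X.~Ma.
Affine Springer fibers, Cherednik algebra modules and Hilbert schemes: torus link case.
arXiv:2611.14190.

\bibitem{bm}
W.~Borho and R.~MacPherson.
Partial resolutions of nilpotent varieties.
\emph{Ast\'erisque} 101--102 (1983).

\bibitem{cm}
E.~Carlsson and A.~Mellit.
GKM spaces, and the signed positivity of the nabla operator.
Preprint, 2021.

\bibitem{gr}
A.~M.~Garsia and J.~B.~Remmel.
$Q$-counting rook configurations and a formula of Frobenius.
\emph{J. Combin. Theory Ser. A} 41 (1986).

\bibitem{gkm}
M.~Goresky, R.~Kottwitz, and R.~MacPherson.
Purity of equivalued affine Springer fibers.
\emph{Represent. Theory} 10 (2006).

\bibitem{gh}
E.~Gorsky and M.~Hogancamp.
Hilbert schemes and $y$-ification of Khovanov--Rozansky homology.
\emph{Geom. Topol.} 26 (2022).

\bibitem{gm}
E.~Gorsky and M.~Mazin.
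Compactified Jacobians and $q,t$-Catalan numbers, I.
\emph{J. Combin. Theory Ser. A} 120 (2013).

\bibitem{gmv}
E.~Gorsky, M.~Mazin, and M.~Vazirani.
Recursions for rational $q,t$-Catalan numbers.
\emph{J. Combin. Theory Ser. A} 173 (2020).

\bibitem{gors}
E.~Gorsky, A.~Oblomkov, J.~Rasmussen, and V.~Shende.
Torus knots and the rational DAHA.
\emph{Duke Math. J.} 163 (2014).

\bibitem{haglund}
J.~Haglund.
$q$-Rook polynomials and matrices over finite fields.
\emph{Adv. in Appl. Math.} 20 (1998).

\bibitem{hikita}
T.~Hikita.
Affine Springer fibers of type $A$ and combinatorics of diagonal coinvariants.
\emph{Adv. Math.} 263 (2014).

\bibitem{hm}
M.~Hogancamp and A.~Mellit.
Torus link homology.
arXiv:1909.00418.

\bibitem{hjo}
Y.~Huang, R.~Jiang, and A.~Oblomkov.
Quot scheme of points on torus knot singularities.
arXiv:2608.16086.

\bibitem{kivinen}
O.~Kivinen.
Opposite filtrations on the parabolic compactified Jacobian.
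arXiv:2611.26789.

\bibitem{kt}
O.~Kivinen and M.-T.~Q.~Trinh.
The Hilb-vs-Quot conjecture.
\emph{J. Reine Angew. Math.} 828 (2025), 83--126.
arXiv:2310.19633.

\bibitem{mellit21}
A.~Mellit.
Toric braids and $(m,n)$-parking functions.
\emph{Duke Math. J.} 170 (2021).

\bibitem{mellit22}
A.~Mellit.
Homology of torus knots.
\emph{Geom. Topol.} 26 (2022).

\bibitem{oblomkov}
A.~Oblomkov.
Cabling and equisingularity for lattice counts on plane curve singularities.
arXiv:2611.39280.

\bibitem{ors}
A.~Oblomkov, J.~Rasmussen, and V.~Shende.
The Hilbert scheme of a plane curve singularity and the HOMFLY homology of its link.
With an appendix by E.~Gorsky.
\emph{Geom. Topol.} 22 (2018).

\bibitem{piontkowski}
J.~Piontkowski.
Topology of the compactified Jacobians of singular curves.
\emph{Math. Z.} 255 (2007).

\bibitem{su}
T.~Su.
A counterexample to the Oblomkov--Rasmussen--Shende conjecture.
arXiv:2612.49281.

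\bibitem{wilson}
A.~Wilson.
A symmetric function lift of torus link homology.
Preprint, 2022.

\end{thebibliography}

\end{document}
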